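\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathcal{T}}

\title{Minimal volume and billiard asymptotics in the exact quantum
evolution of the Mixmaster cosmological model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quantum Mixmaster model with its full potential and with no
semiclassical, adiabatic or sharp-wall approximation. For evolution in dust
time we prove that the expected volume of every state has a positive lower
bound, uniform in time. This holds for every self-adjoint extension of the
Hamiltonian and for a range of orderings that includes the usual ones.
Quantitatively, $\langle v\rangle\,(1+\langle\hat H^2\rangle^{1/2})$ is bounded
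below by a constant that depends only on the ordering, and this scaling is
optimal. For the conformally ordered Wheeler--DeWitt equation we prove that
every wave packet with smooth compactly supported data tends uniformly to zero
at the singularity. After rescaling, it converges to a solution of the
hyperbolic quantum billiard. The map to the billiard is injective, has dense
range and preserves the Klein--Gordon product.
\end{abstract}

\section{Introduction}

Belinskii, Khalatnikov and Lifshitz argued that a generic spacelike singularity
is approached through an endless sequence of anisotropic oscillations
\cite{BKL}. The homogeneous prototype of this behaviour is Misner's Mixmaster
universe \cite{Misner69}, which near the singularity resembles a billiard in a
hyperbolic triangle \cite{Misner72,DHN}. There are rigorous results on its
classical dynamics \cite{Ringstrom}; see also the recent preprint
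\cite{BKLproof} on the classical conjecture. Its quantum dynamics has mostly
been studied through approximations.

One approximation evolves expectation values together with finitely many
quantum variables \cite{BU,BBCU}. With this method Hern\'andez Hern\'andez and
S\'anchez Herrera \cite{HS} found numerically, for selected Gaussian data, that
the volume has a positive minimum. Bergeron and collaborators obtained a bounce
from the repulsive potential of affine quantization, using adiabatic or
semiclassical methods \cite{B1,B2}, and proved that the exact anisotropy
operator at fixed volume has discrete spectrum \cite{B3}. The idea that
unitarity in a matter clock removes the singularity goes back at least to
\cite{GD} and has been worked out in separable models \cite{Maeda,GT}. For
anisotropic models unitary evolutions are known to exist \cite{PB}. Unitarity
makes the expected volume nonzero at each finite time, as noted for example in
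\cite{CS}, but by itself it gives no lower bound. Conservation of the mean
energy does not supply one either, because the kinetic term is indefinite.

A second approach uses DeWitt's criterion that the wave function should vanish
at the singularity \cite{DeWitt}. Kiefer, Kwidzinski and Piontek verified a
conformally invariant form of it for Bianchi I and left Bianchi IX for later
work \cite{KKP}; see also \cite{Kw,VN}. Kleinschmidt, Koehn and Nicolai obtained
it for cosmological billiards \cite{KKN}. There, as in \cite{Misner72,HY}, the
exponential potential is replaced by Dirichlet walls before the equation is
solved.

Here we treat both questions in the exact theory. Theorem \ref{thm:volume}
proves the minimal volume suggested by \cite{HS} for all states, times and
self-adjoint extensions, with the optimal dependence on the energy. It needs no
repulsive potential. Theorem \ref{thm:billiard} proves DeWitt's criterion for
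the full Bianchi IX potential and derives the quantum billiard as a limit. To
our knowledge neither result was available before. The proofs adapt known
tools: multipliers \cite{Morawetz}, hyperboloidal energies \cite{Klainerman},
Alinhac's ghost weight \cite{Alinhac}, transverse confinement in narrow channels
\cite{Simon}, and a logarithmic inequality of Brezis--Gallouet type \cite{BG}.

Section \ref{sec:classical} collects the properties of the classical potential.
In Section \ref{sec:dynamics} we quantize the model and derive energy estimates
in both directions of Misner time. Section \ref{sec:solution} contains the two
theorems.

\section{Classical Mixmaster model}\label{sec:classical}

In Misner variables $\alpha$ and $\beta=(\beta_+,\beta_-)=(x,y)$, the
Hamiltonian of the diagonal Bianchi IX model is a constant multiple of
\begin{align}
\mathcal H&=e^{-3\alpha}\left(-p_\alpha^2+p_+^2+p_-^2+g\,e^{4\alpha}V\right),
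\qquad g>0,\label{eq:H}\\
V&=e^{-8x}-4e^{-2x}\cosh(2\sqrt3y)+4e^{4x}\sinh^2(2\sqrt3y).\nonumber
\end{align}
We take $\hbar=1$, shift $\alpha$ so that $g=1$, and absorb the overall constant
in the unit of time. Put $\tau=-\alpha$ and $r=|\beta|$. The volume is
$v=e^{-3\tau}$, in units of the order of the Planck volume, and the singularity
lies at $\tau=+\infty$. The variable $q$ of \cite{HS} is $\sqrt v$. We keep
$\beta_\pm$ rather than the variables $q\beta_\pm$ used there, since the latter
do not Poisson commute with the momentum of $q$.

Let $n_1=(1,0)$ and $n_{2,3}=(-1/2,\pm\sqrt3/2)$, and define
\begin{gather*}
a_i=e^{-4\tau-8n_i\cdot\beta},\qquad b_i=e^{-4\tau+4n_i\cdot\beta},\qquad
Z=\sum_i a_i+\sum_i b_i+e^{-4\tau},\\
U=e^{-4\tau}(V+4)=\sum_i a_i-2\sum_i b_i+4e^{-4\tau}.
\end{gather*}
Thus $U$ is invariant under rotations by $2\pi/3$, and
\begin{equation}\label{eq:UZ}
\partial_\tau U=-4U,\qquad |U|+|\Delta U|\le CZ,\qquad Z\le U+3\sum_i b_i .
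\end{equation}
Throughout, $C$ denotes a positive constant that may change from line to line.

\begin{lemma}\label{lem:potential}
\begin{enumerate}
\item[(a)] $U\ge e^{-4\tau}$ everywhere, and $U\ge b_1$ for $|y|\ge1$.
\item[(b)] For each $\delta>0$ there is $C_\delta$ with
$\partial_rV\ge(4-\delta)(V+4)-C_\delta$.
\item[(c)] If $c\ge0$ and $S=(\tau+c)\partial_\tau+\beta\cdot\nabla$, then
$2U+SU\le C(Z+Z^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rotated copies of the half-plane $x\ge0$ cover the plane. On this half-plane
put $\omega=\cosh(2\sqrt3y)$ and $D=4e^{4x}(\omega^2-1)$. Since
$e^{-8x}-4e^{-2x}\ge-3$ and $4e^{-2x}(\omega-1)\le2(\omega^2-1)\le D/2$, we have
\[
V+4\ge1+D/2 .
\]
This gives the first claim in (a), and the second for $x\ge0$. For $x\le0$ use
$b_1\le e^{-4\tau}$.

For $x\ge0$ we also have
\[
r\partial_rD=\big(4x+4\sqrt3\,y\coth(2\sqrt3y)\big)D\ge4rD,\qquad
|V-D|+|\nabla(V-D)|\le C\omega\le C(V+4)^{1/2}.
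\]
Hence $\partial_rV\ge4(V+4)-C(V+4)^{1/2}$, which implies (b).

Finally write $U=\sum_l\epsilon_lf_l$, where the $f_l$ are the seven
exponentials in $Z$ and $|\epsilon_l|\le4$. Each satisfies
$Sf_l=(\ln f_l-4c)f_l$, so
\[
SU=(\ln Z-4c)U+\sum_l\epsilon_lf_l\ln(f_l/Z)\le ZU+CZ .
\]
Here we used $U\ge0$ and $|f\ln(f/Z)|\le Z$ for $0<f\le Z$. This proves (c).
\end{proof}

To describe the billiard, fix $c\ge2$ and set
\[
T=\tau+c,\qquad \rho=\sqrt{T^2-r^2},\qquad s=\ln\rho,\qquad
\gamma=(T,\beta)/\rho\qquad(T>r).
\]
Then $\gamma$ lies on the unit hyperboloid $\HH$, and $\partial_s=S$. With
$d\gamma$ the hyperbolic area element, $d\tau\,d^2\beta=\rho^3ds\,d\gamma$. The
inequalities $T+2n_i\cdot\beta>0$ define an ideal triangle $\TT\subset\HH$. If
$d_i$ is the signed distance to its $i$th side, positive inside, then
$T+2n_i\cdot\beta=\sqrt3\rho\sinh d_i$, so
\begin{equation}\label{eq:wall}
a_i=e^{4c}\exp\big(-4\sqrt3\,\rho\sinh d_i\big).
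\end{equation}
We shall work in the truncated cone $\mathcal C=\{\tau\ge0,\ r\le T-2\}$. There
\begin{equation}\label{eq:cone}
2\le\rho\le T\le\rho^2/2,\qquad b_i\le e^{4c-8},\qquad
U\ge1\ \text{ if }\gamma\notin\TT .
\end{equation}
The last inequality holds because outside $\TT$ some $a_i\ge e^{4c}$, and then
$U\ge e^{4c}(1-6e^{-8})$.

\section{Exact dynamics of the Mixmaster model}\label{sec:dynamics}

\subsection{Quantization}

The Hamiltonian \eqref{eq:H} generates evolution in proper time $t$, which
becomes a physical clock when comoving dust is present \cite{BK}. On
$\mathscr H=L^2(\mathbb R^3,e^{-3\tau}d\tau\,d^2\beta)$ define
\[
\hat H_0=e^{3\tau}P,\qquad P=\Box+e^{-4\tau}V+m,\qquad
\Box=\partial_\tau^2-\Delta,
\]
with domain $C_c^\infty(\mathbb R^3)$. The real constant $m$ parametrizes the
ordering. We assume
\[
m>-9/4,\qquad\text{so that}\qquad \nu:=\sqrt{\max(0,-m)}<3/2 .
\]
The conformal ordering of \cite{Misner72,KKP} is $m=0$. If the isotropic
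kinetic term is quantized as a multiple of $-\partial_q^2+K/q^2$ on $L^2(dq)$,
conjugation by $q^{1/2}$ gives $m=-\frac94(K+\frac14)$. Our range is therefore
$K<3/4$. It includes all attractive terms and the case $K=0$, which is also the
Laplace--Beltrami ordering.

The operator $\hat H_0$ is symmetric and commutes with complex conjugation, so
it has self-adjoint extensions \cite[Theorem X.3]{RS}, as observed in
\cite{PB}. Let $\hat H$ be any of them. We write $\langle\cdot\rangle_t$ for
expectation values in the state $e^{-it\hat H}\psi$. These are the quantities
that effective equations aim to approximate.

For $m=0$, the stationary equation with energy $\mathcal E\in\mathbb R$ is the
Wheeler--DeWitt equation
\begin{equation}\label{eq:WDW}
(\Box+U-h)\Psi=0,\qquad h=4e^{-4\tau}+\mathcal Ee^{-3\tau}.
\end{equation}
The vacuum model is $\mathcal E=0$. Let $\mathcal S$ be the space of solutions
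with $C_c^\infty$ Cauchy data at $\tau=0$. It carries the conserved
Klein--Gordon product
\[
\Omega(\Psi,\tilde\Psi)
=i\int(\bar\Psi\tilde\Psi_\tau-\bar\Psi_\tau\tilde\Psi)\,d^2\beta .
\]

We use the standard fact that a wave equation with smooth potential, source and
data has a unique global smooth solution, with propagation speed at most one.
The norm $\|\cdot\|$ is that of $L^2(d^2\beta)$ at fixed $\tau$. The norm
$\|\cdot\|_B$, for $B\subset\HH$, is that of $L^2(B,d\gamma)$ at fixed $s$, and
gradients of functions on $\HH$ are hyperbolic. We fix a smooth function
$\chi$ with values in $[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$.

\subsection{Dynamics away from the singularity}

Followed towards larger volume, a wave gains energy from the advancing walls.
The next lemma shows that the walls contribute an arbitrarily small exponential
rate, uniformly in the position and frequency of the wave.

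\begin{lemma}\label{lem:backward}
Let $\lambda>\nu$. For every smooth $\Phi$ on $\{\tau\ge0\}$ with bounded
support,
\[
\|\Phi(\tau)\|+\|\Phi_\tau(\tau)\|\le
C\int_\tau^\infty e^{\lambda(\sigma-\tau)}\|P\Phi(\sigma)\|\,d\sigma ,
\]
where $C$ depends only on $m$ and $\lambda$.
\end{lemma}

\begin{proof}
We may take $\Phi$ real. Let $0<\delta<1/2$. Put $\mu=\sqrt{|m|}$ if $m\ne0$ and
$\mu=\delta$ if $m=0$. Define
\begin{gather*}
W=U+\mu^2,\qquad w=\frac{(1-\delta)\beta}{\sqrt{r^2+\delta^{-4}}},\qquad
X=\partial_\tau+w\cdot\nabla,\\
Q=\int\big(\Phi_\tau^2+|\nabla\Phi|^2+2\Phi_\tau\,w\cdot\nabla\Phi
+W\Phi^2\big)d^2\beta .
\end{gather*}
Since $|w|\le1-\delta$,
\begin{equation}\label{eq:Qlower}
Q\ge\int\big(\delta\Phi_\tau^2+\delta|\nabla\Phi|^2+W\Phi^2\big),\qquad
Q\ge\|X\Phi\|^2+\mu^2\|\Phi\|^2 .
\end{equation}
Integration by parts gives
\begin{align*}
Q'={}&2\int X\Phi\,(\Box+W)\Phi+\int(XU)\Phi^2\\
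&-\int\Big[(\operatorname{div}w)\big(\Phi_\tau^2-|\nabla\Phi|^2-W\Phi^2\big)
+2\,\partial_jw_i\,\partial_i\Phi\,\partial_j\Phi\Big].
\end{align*}
We have $(\Box+W)\Phi=P\Phi+(\mu^2-m+4e^{-4\tau})\Phi$ and
$|\mu^2-m|/\mu\le2\nu+\delta$. By \eqref{eq:Qlower}, the first term is at least
\[
-2\|P\Phi\|Q^{1/2}-(2\nu+\delta+4\mu^{-1}e^{-4\tau})Q .
\]
For the second term, $XU=-4U+|w|e^{-4\tau}\partial_rV$. Where
$|w|\ge1-2\delta$, Lemma \ref{lem:potential}(b) gives
$XU\ge-9\delta U-C_\delta e^{-4\tau}$. The remaining values of $\beta$ form a
fixed disc, on which $|XU|\le C_\delta e^{-4\tau}$. Finally
$|\partial_jw_i|\le\delta^2$, so by \eqref{eq:Qlower} the third term is bounded
by an absolute constant times $\delta Q$. Altogether
\[
Q'\ge-(2\nu+C_0\delta+C_{\delta,m}e^{-4\tau})Q-2\|P\Phi\|Q^{1/2},
\]
with $C_0$ absolute. Choose $\delta$ with $2\nu+C_0\delta\le2\lambda$ and
integrate backwards from a time at which $Q=0$. The lemma follows from
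\eqref{eq:Qlower} and the integrability of $e^{-4\tau}$.
\end{proof}

\subsection{Dynamics towards the singularity}

Represent $\HH$ as the half-plane $z=\xi+i\eta$, $\eta>0$, with the vertices of
$\TT$ at $0,1,\infty$. For $\eta_0\ge\sqrt3/2$, let $\TT(\eta_0)\subset\TT$ be
the union of the strip $\{0<\xi<1,\ \eta\ge\eta_0\}$ and its two images under
the rotations of $\TT$.

\begin{lemma}\label{lem:poincare}
For $u\in H^1(\HH)$,
\begin{align}
\|u\|_{\TT(\eta_0)}^2&\le\tfrac32\eta_0^{-2}\|\nabla u\|_\HH^2
+6\|u\|_{\HH\setminus\TT}^2,\label{eq:cusp}\\
\|u\|_\HH^2&\le2\|\nabla u\|_\HH^2+7\|u\|_{\HH\setminus\TT}^2.\label{eq:gap}
\end{align}
\end{lemma}

\begin{proof}
For a function $f(\xi)$, comparison with $f(\xi-\frac12)$ gives
\[
\|f\|_{L^2(0,1/2)}\le\|f\|_{L^2(-1/2,0)}+\tfrac12\|f'\|_{L^2(-1/2,1/2)}.
\]
Square this and add the mirror inequality for $(\frac12,1)$:
\[
\int_0^1|f|^2\le2\int_{\mathbb R\setminus(0,1)}|f|^2
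+\frac12\int_{\mathbb R}|f'|^2 .
\]
Integrating against $\eta^{-2}d\eta$ over $\eta\ge\eta_0$ and summing over the
three strips gives \eqref{eq:cusp}. The three rotated copies of
$\{0<\xi<1,\ |z|\ge1,\ |z-1|\ge1\}$ cover $\TT$, so $\TT(\sqrt3/2)=\TT$. This
gives \eqref{eq:gap}.
\end{proof}

By \eqref{eq:cusp} and Rellich's theorem, $H_0^1(\TT)$ embeds compactly in
$L^2(\TT)$. The Dirichlet Laplacian of $\TT$ thus has a real orthonormal
eigenbasis, and by \eqref{eq:gap}
\[
-\Delta_\HH\phi_n=(\tfrac14+k_n^2)\phi_n,\qquad k_n\ge\tfrac12 .
\]
Odd reflection extends $\phi_n$ to a smooth Maass cusp form. In each cusp it is
a series in $\sqrt\eta K_{ik_n}(\pi l\eta)\sin(\pi l\xi)$, $l\ge1$, so $\phi_n$
and $\nabla\phi_n$ decay exponentially in $\eta$ \cite{Iwaniec}.

It is convenient to allow a source. Let $j\in C_c^\infty(\mathbb R^3)$ be
supported in $\mathcal C$. The \emph{retarded solution} of $(\Box+U-h)\Psi=j$ is
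the one that vanishes for $\tau\le0$. It is supported in $\mathcal C$. The
functions $u=\rho^{1/2}\Psi$ and $J=\rho^{5/2}j$ satisfy
\begin{equation}\label{eq:u}
u_{ss}-\Delta_\HH u-\tfrac14u+\rho^2(U-h)u=J,
\end{equation}
and by \eqref{eq:cone} $u$ has compact support at each $s$. Put
\[
[j]=\int\big(\|j\|+\|\nabla j\|+\|U^{1/2}j\|\big)d\tau+\int\|J\|_\HH\,ds .
\]

\begin{lemma}\label{lem:forward}
With $C$ depending only on $c$ and $\mathcal E$, the retarded solution obeys,
for all $\tau\ge0$ and all $s$,
\begin{gather}
\|\Psi_\tau\|_{H^1(\mathbb R^2)}+T^{-1}\|\Psi\|_{H^2(\mathbb R^2)}\le C[j],
\label{eq:flat}\\
\|u_s\|_\HH+\|u\|_{H^1(\HH)}+\rho\|U^{1/2}u\|_\HH
+\rho\|u\|_{\HH\setminus\TT}\le C[j].\label{eq:hyp}
\end{gather}
\end{lemma}

\begin{proof}
Assume that $j$ is real and $[j]\le1$. Double integrals are over
$d\tau\,d^2\beta$.

\emph{Step 1: the energy.} Let $\varepsilon=\Psi_\tau^2+|\nabla\Psi|^2+U\Psi^2$
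and $E=\int\varepsilon\,d^2\beta$. Then
\begin{equation}\label{eq:local}
\partial_\tau\varepsilon=2\operatorname{div}(\Psi_\tau\nabla\Psi)-4U\Psi^2
+2(h\Psi+j)\Psi_\tau .
\end{equation}
Put $N(\tau)=\sup_{[0,\tau]}E^{1/2}$. Then $\|\Psi\|\le\tau N$, and hence
$N(\tau)\le1+\int_0^\tau\sigma|h|N\,d\sigma$. Gronwall's inequality bounds $N$,
and integrating \eqref{eq:local} gives
\begin{equation}\label{eq:step1}
E\le C,\qquad\|\Psi\|\le CT,\qquad
\iint|(h\Psi+j)\Psi_\tau|+\iint U\Psi^2\le C .
\end{equation}

\emph{Step 2: the channels.} Along the three channels of the potential the
exponentials cancel, so $U$ does not control $Z$. Multiplying \eqref{eq:local}
by $b_1=e^{-4(\tau-x)}$ gives
\[
\frac{d}{d\tau}\int b_1\varepsilon
=-4\int b_1\big[(\Psi_\tau+\Psi_x)^2+\Psi_y^2+2U\Psi^2\big]
+2\int b_1(h\Psi+j)\Psi_\tau .
\]
Since $b_1$ is bounded on $\mathcal C$, \eqref{eq:step1} implies
$\iint b_1\Psi_y^2\le C$. Now use the elementary inequality
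\[
\int_{|y|\le1}\Psi^2dy\le C\int_{1\le|y|\le2}\Psi^2dy+C\int_{|y|\le2}\Psi_y^2dy .
\]
The weight $b_1$ is independent of $y$, and $b_1\le U$ for $|y|\ge1$. Hence
$\iint b_1\Psi^2\le C$. The same holds for $b_2$ and $b_3$ by rotation, so by
\eqref{eq:UZ}
\begin{equation}\label{eq:Z1}
\iint Z\Psi^2\le C .
\end{equation}

\emph{Step 3: the second energy.} Let $L=-\Delta+U$ and
$E_2=\|L\Psi\|^2+\int\Psi_\tau L\Psi_\tau$. Using $\Psi_{\tau\tau}=-L\Psi+h\Psi+j$
we find
\begin{gather*}
E_2'=-8\int U\Psi\,L\Psi-4\int U\Psi_\tau^2+2h\int\Psi_\tau L\Psi
+2\int jL\Psi_\tau,\\
\int U\Psi\,L\Psi=\int\big(U|\nabla\Psi|^2+U^2\Psi^2
-\tfrac12(\Delta U)\Psi^2\big).
\end{gather*}
Therefore
\[
E_2'+8\int U^2\Psi^2\le C\int Z\Psi^2
+C\big(|h|+\|\nabla j\|+\|U^{1/2}j\|\big)E_2^{1/2}.
\]
By \eqref{eq:Z1}, both $E_2$ and $\iint U^2\Psi^2$ are bounded. On $\mathcal C$
we have $Z^2\le2U^2+CZ$, so
\begin{equation}\label{eq:Z2}
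\iint Z^2\Psi^2\le C .
\end{equation}
Expanding $\|L\Psi\|^2$ and using $Z\le U+C$ on $\mathcal C$ gives
$\|\Delta\Psi\|^2\le E_2+\int(\Delta U)\Psi^2\le CT^2$. Together with
\eqref{eq:step1} and $\|\nabla\Psi_\tau\|^2\le E_2$, this proves
\eqref{eq:flat}.

\emph{Step 4: the hyperboloidal energy.} Let
\[
\Pi=\rho^2\|U^{1/2}u\|_\HH^2,\qquad
F=\|u_s\|_\HH^2+\|\nabla u\|_\HH^2-\tfrac14\|u\|_\HH^2+\Pi .
\]
By \eqref{eq:cone}, $F=0$ for $\rho\le2$. For $\rho\ge2$ we have
$\|u\|^2_{\HH\setminus\TT}\le\rho^{-2}\Pi\le\Pi/4$, so \eqref{eq:gap} gives
\[
F\ge\|u_s\|_\HH^2+\tfrac12\|\nabla u\|_\HH^2+\tfrac12\Pi,\qquad
\|u\|_\HH^2\le4F .
\]
On $\mathcal C$ we have $|h|\le Ce^{-3\rho}$. Equation \eqref{eq:u} and Lemma
\ref{lem:potential}(c) then give
\begin{align*}
\frac{dF}{ds}&=\int\rho^2(2U+SU)u^2d\gamma+2\int(\rho^2hu+J)u_s\,d\gamma\\
&\le C\int\rho^2(Z+Z^2)u^2d\gamma+C\rho^2e^{-3\rho}F+2\|J\|_\HH F^{1/2}.
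\end{align*}
Since $\rho^2u^2\,ds\,d\gamma=\Psi^2\,d\tau\,d^2\beta$, the first term has
bounded integral in $s$, by \eqref{eq:Z1} and \eqref{eq:Z2}. Gronwall's
inequality gives $F\le C$, and \eqref{eq:hyp} follows.
\end{proof}

\section{Analytical solution}\label{sec:solution}

\subsection{The minimal volume}

\begin{theorem}\label{thm:volume}
Let $m>-9/4$ and let $\hat H$ be any self-adjoint extension of $\hat H_0$.
\begin{enumerate}
\item[(a)] Let $\psi$ be a normalized state in the domain of $\hat H$, and put
$M=1+\|\hat H\psi\|_{\mathscr H}$. For $0<\theta<1-2\nu/3$ and all
$t\in\mathbb R$,
\begin{equation}\label{eq:inverse}
\langle v^{-\theta}\rangle_t\le C_{m,\theta}\,M^\theta .
\end{equation}
Consequently
\begin{equation}\label{eq:minimal}
\langle v\rangle_t\ge\langle q\rangle_t^2\ge\frac1{C_mM}.
\end{equation}
The constants do not depend on the state or on the extension.
\item[(b)] For every normalized $\psi\in\mathscr H$, the probability that
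$v<\epsilon$ tends to zero with $\epsilon$, uniformly in $t$. In particular
$\inf_t\langle q\rangle_t>0$ and $\inf_t\langle v\rangle_t>0$.
\item[(c)] The order $1/M$ in \eqref{eq:minimal} is optimal. For $m=0$ the range
$\theta<1$ is also optimal: the domain of every extension contains a state with
$\langle v^{-1}\rangle=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The evolution preserves the domain and $M$, so we may take $t=0$. Define
$\tau_0\ge0$ by $e^{3\tau_0}=M$. Put $\kappa=\frac32(1-\theta)>\nu$ and choose
$\lambda\in(\nu,\kappa)$. Given $G\in C_c^\infty(\{\tau>\tau_0+1\})$, let $\Phi$
be the solution of $P\Phi=G$ that vanishes for large $\tau$. By Lemma
\ref{lem:backward} and the Cauchy--Schwarz inequality,
\[
\sup_{\tau\ge\tau_0}\big(\|\Phi\|+\|\Phi_\tau\|\big)\le C\Gamma,\qquad
\Gamma^2=\iint e^{2\kappa(\tau-\tau_0)}|G|^2 .
\]
By finite propagation speed, $\varphi=\chi(\tau-\tau_0)\Phi$ belongs to
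$C_c^\infty(\mathbb R^3)$. Hence, whatever the extension,
\[
\langle\hat H\psi,\varphi\rangle_{\mathscr H}=\iint\bar\psi\,P\varphi
=\iint\bar\psi\,G+\iint\bar\psi\,(2\chi'\Phi_\tau+\chi''\Phi).
\]
We have $\|\varphi\|_{\mathscr H}\le C\Gamma M^{-1/2}$ and
$\int_{\tau_0}^{\tau_0+1}\|\psi\|^2d\tau\le e^3M$. Therefore
$|\iint\bar\psi G|\le C\Gamma M^{1/2}$. As $G$ is arbitrary,
\[
\int_{\tau_0+1}^\infty e^{-2\kappa\tau}\|\psi\|^2d\tau
\le CMe^{-2\kappa\tau_0}=CM^\theta .
\]
The left side is the contribution of $\tau>\tau_0+1$ to
$\langle v^{-\theta}\rangle$. Elsewhere $v^{-\theta}\le e^3M^\theta$. This proves
\eqref{eq:inverse}. Jensen's inequality gives
$\langle v\rangle\ge\langle q\rangle^2\ge\langle v^{-\theta}\rangle^{-1/\theta}$,
and \eqref{eq:minimal} follows on fixing $\theta$.

(b) Let $\psi'$ be a normalized state in the domain, with corresponding
constant $M'$. By unitarity and \eqref{eq:inverse},
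\[
\sup_t\big\|1_{\{v<\epsilon\}}e^{-it\hat H}\psi\big\|_{\mathscr H}
\le\|\psi-\psi'\|_{\mathscr H}+C(M'\epsilon)^{\theta/2}.
\]
Let $\epsilon\to0$ and then $\psi'\to\psi$.

(c) Fix a normalized $\varphi\in C_c^\infty$ and let $\tau_1\to\infty$. The
normalized states $e^{3\tau_1/2}\varphi(\tau-\tau_1,\beta)$ lie in every domain.
They have $\langle v\rangle\le Ce^{-3\tau_1}$ and $M\le Ce^{3\tau_1}$, which
proves the first claim.

Now let $m=0$. Suppose that every $\psi$ in the domain has
$\langle v^{-1}\rangle=\iint|\psi|^2<\infty$. Take $\Psi\in\mathcal S$ with
$\mathcal E=0$ and $\Omega(\Psi,\Psi)\ne0$, and put $\zeta=\chi(\tau)\Psi$. For
large $c$ this is a retarded solution, so \eqref{eq:flat} applies. In
particular $\zeta\in\mathscr H$. The functions
$\zeta_l=\chi(2-\tau/l)\zeta\in C_c^\infty$ converge to $\zeta$ in $\mathscr H$
as $l\to\infty$, and \eqref{eq:flat} gives $\iint|P\zeta_l-P\zeta|^2\le C/l$.
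Passing to the limit in
$\langle\hat H\psi,\zeta_l\rangle_{\mathscr H}=\iint\bar\psi P\zeta_l$ shows
that $\zeta$ is in the domain of $\hat H^*=\hat H$, with
$\hat H\zeta=e^{3\tau}P\zeta\in C_c^\infty$. But then
\[
\operatorname{Im}\langle\zeta,\hat H\zeta\rangle_{\mathscr H}
=\operatorname{Im}\iint2\chi\chi'\,\bar\Psi\Psi_\tau
=-\tfrac12\Omega(\Psi,\Psi)\ne0,
\]
which contradicts the symmetry of $\hat H$.
\end{proof}

\subsection{The wave function near the singularity}

Let $\mathcal B$ be the Hilbert space of sequences $A=(A_n^\pm)$ with
$\|A\|_{\mathcal B}^2=\sum_{n,\pm}k_n^2|A_n^\pm|^2<\infty$. It parametrizes the
finite-energy solutions
\[
u_A(s,\gamma)=\sum_n\big(A_n^+e^{-ik_ns}+A_n^-e^{ik_ns}\big)\phi_n(\gamma)
\]
of the billiard equation $u_{ss}-\Delta_\HH u-\frac14u=0$ with Dirichlet
conditions on $\partial\TT$. We extend $\phi_n$ and $u_A$ by zero outside $\TT$.

\begin{theorem}\label{thm:billiard}
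Fix $\mathcal E\in\mathbb R$. Let $\Psi\in\mathcal S$ have data supported in
$r\le R$, and take $c\ge R+2$.
\begin{enumerate}
\item[(a)] For $\tau\ge2$ we have $|\Psi|\le C\rho^{-1/2}\sqrt{\ln\rho}$ on the
support of $\Psi$, with $C$ depending on $\Psi$ and $c$. In particular
\[
\sup_\beta|\Psi(\tau,\beta)|\le C\tau^{-1/4}\sqrt{\ln\tau}\longrightarrow0 .
\]
\item[(b)] There is a unique $A\in\mathcal B$, independent of $c$, such that
\[
\big\|\rho^{1/2}\Psi-u_A\big\|_\HH\longrightarrow0\qquad(\rho\to\infty).
\]
\item[(c)] The linear map $\Psi\mapsto A$ is injective, and
\[
\Omega(\Psi,\tilde\Psi)=\sum_n2k_n\big(\overline{A_n^+}\tilde A_n^+
-\overline{A_n^-}\tilde A_n^-\big).
\]
\item[(d)] Its range is dense in $\mathcal B$.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $\chi(\tau)\Psi$ is a retarded solution and equals $\Psi$ for
$\tau\ge1$. Conversely, each retarded solution agrees for large $\tau$ with an
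element of $\mathcal S$. We prove (a) and (b) for any retarded solution with
$[j]\le1$.

(a) By \eqref{eq:flat} and $H^1(\mathbb R^2)\subset L^6$, the $W^{1,6}$ norm of
$\Psi$ on a slab $[\tau,\tau+1]\times\mathbb R^2$ is at most $CT$. By Morrey's
inequality so is its $C^{0,1/2}$ norm. Fix a point $(\rho,\gamma)$ of
$\mathcal C$. On the unit disc of $\HH$ about $\gamma$ we have $T\le C\rho^2$,
and the map $\gamma'\mapsto\rho\gamma'\in\mathbb R^3$ has Lipschitz constant at
most $C\rho^2$. On this disc, therefore,
\[
|u(s,\gamma')-u(s,\gamma)|\le C\rho^4\operatorname{dist}(\gamma,\gamma')^{1/2}.
\]
Let $\langle u\rangle_\ell$ be the mean of $u$ on the circle of radius $\ell$
about $\gamma$. For $\ell_0=\rho^{-8}$ we get
$|u(s,\gamma)-\langle u\rangle_{\ell_0}|\le C$. By \eqref{eq:hyp}, some
$\ell_1\in[\frac12,1]$ has $|\langle u\rangle_{\ell_1}|\le C$, and
\[
|\langle u\rangle_{\ell_1}-\langle u\rangle_{\ell_0}|
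\le\|\nabla u\|_\HH\Big(\int_{\ell_0}^{1}\frac{d\ell}{2\pi\sinh\ell}\Big)^{1/2}
\le C\sqrt{\ln\rho}.
\]
So $|u|\le C\sqrt{\ln\rho}$. The second claim follows from $\rho^2\ge2T$.

(b) Let $u_n=\int u\phi_n\,d\gamma$ and $J_n=\int J\phi_n\,d\gamma$. Equation
\eqref{eq:u} and Green's formula give
\[
u_n''+k_n^2u_n=J_n+R_n,\qquad
R_n=-\int_\TT\rho^2(U-h)u\phi_n\,d\gamma
-\int_{\partial\TT}u\,\partial_{\mathbf n}\phi_n .
\]
We claim that
\begin{equation}\label{eq:Rn}
|R_n|\le C_n\rho^{-1/2}.
\end{equation}
Use Fermi coordinates $(d,\sigma)$ about the $i$th side, where $d=d_i$ and
$\sigma$ is arclength along the side. The area density is $\cosh d$. The
distance from $(d,\sigma)$ to $(0,0)$ is at least $|\sigma|$, and in a cusp it
equals $\ln\eta+O(1)$. The decay of $\phi_n$ in the cusps thus gives
$|\nabla\phi_n|\le C_ne^{-|\sigma|}$, and hence
$|\phi_n|\le C_n\,d\,e^{-|\sigma|}$ for $d\ge0$. By \eqref{eq:wall},
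\[
\int_\TT\rho^2a_i\phi_n^2\,d\gamma\le
C_n\rho^2\int_0^\infty\ell^2e^{-4\sqrt3\rho\sinh\ell}\cosh\ell\,d\ell
\le C_n\rho^{-1}.
\]
Now $U\le\sum a_i+Ce^{-4\rho}$ and $|h|\le Ce^{-3\rho}$. So the
Cauchy--Schwarz inequality and the bound on $\rho\|U^{1/2}u\|_\HH$ control the
first term of $R_n$ as claimed. For the second term, integrate
$\partial_d|u|^2$ over $d<0$ and use \eqref{eq:hyp}:
\[
\int|u(s;0,\sigma)|^2d\sigma\le2\|u\|_{\HH\setminus\TT}\|\nabla u\|_\HH
\le C\rho^{-1}.
\]
Since $\partial_{\mathbf n}\phi_n$ is square integrable on each side, this
proves \eqref{eq:Rn}.

Define
\begin{equation}\label{eq:A}
A_n^\pm=\pm\frac{i}{2k_n}\int e^{\pm ik_ns}(J_n+R_n)\,ds .
\end{equation}
Variation of constants gives
\begin{equation}\label{eq:mode}
u_n=A_n^+e^{-ik_ns}+A_n^-e^{ik_ns}+O(e^{-s/2}),
\end{equation}
and the same holds after one differentiation. The long-time average of
$|u_n'|^2$ is $k_n^2(|A_n^+|^2+|A_n^-|^2)$. Bessel's inequality and
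\eqref{eq:hyp} therefore give
\begin{equation}\label{eq:Abound}
\|A\|_{\mathcal B}\le C[j].
\end{equation}

The difference $u-u_A$ is bounded in $H^1(\HH)$ and tends to zero in
$L^2(\HH\setminus\TT)$. By \eqref{eq:cusp} and Rellich's theorem, along any
sequence $s\to\infty$ it has a subsequence that converges in $L^2(\HH)$. The
limit vanishes outside $\TT$, and by \eqref{eq:mode} it is orthogonal to every
$\phi_n$. So the limit is zero, which proves convergence. Uniqueness holds
because the coefficients of $u_A$ are periodic in $s$.

Let primes refer to a choice $c'>c$, and let $B\subset\HH$ be compact. On
$[s_0,s_0+1]\times B$ the change of coordinates $(s,\gamma)\mapsto(s',\gamma')$
differs from the identity by $O(e^{-s_0})$ in $C^1$. Since $u$ and $u'$ are
bounded in $H^1$ on such sets, $u-u'\to0$ in $L^2([s_0,s_0+1]\times B)$ as
$s_0\to\infty$. With \eqref{eq:cusp} this gives $u_{A-A'}\to0$ in
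$L^2([s_0,s_0+1]\times\TT)$. By periodicity of the coefficients, $A=A'$.

(c) Choose one $c$ for both solutions. The part of $\mathcal C$ below a
hyperboloid is compact, so current conservation gives, for large $s$,
\[
\Omega(\Psi,\tilde\Psi)=i\int_\HH(\bar u\,\tilde u_s-\bar u_s\,\tilde u)\,d\gamma .
\]
By (b) and \eqref{eq:hyp} we may replace the undifferentiated factors by $u_A$
and $u_{\tilde A}$, with error $o(1)$. These range over precompact subsets of
$L^2(\TT)$. By \eqref{eq:mode} and \eqref{eq:hyp}, $\partial_s(u-u_A)$ and
$\partial_s(\tilde u-u_{\tilde A})$ tend weakly to zero in $L^2(\TT)$. So the
differentiated factors may be replaced as well, which gives the formula. If
$A=0$, take $\tilde\Psi$ with Cauchy data $(-\Psi_\tau(0),\Psi(0))$. Then
$0=\Omega(\Psi,\tilde\Psi)=i(\|\Psi(0)\|^2+\|\Psi_\tau(0)\|^2)$, so $\Psi=0$.

(d) Take $c=2$, a function $f\in C_c^\infty(\mathbb R\times\TT)$, and the source
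$J(s,\gamma)=f(s-s_0,\gamma)$. For large $\rho_0=e^{s_0}$ its support lies in
$\mathcal C$ and has Euclidean diameter $O(\rho_0)$. On it $U\le C$ and
$|j|+|\nabla j|\le C\rho_0^{-5/2}$. Thus $[j]$ is bounded independently of
$s_0$, and by \eqref{eq:Abound} so are the amplitudes $A(s_0)\in\mathcal B$.

Since $\rho$ increases along future causal curves, $u=0$ for $s<s_0-C$. With
$f_n=\int f\phi_n\,d\gamma$, equations \eqref{eq:Rn} and \eqref{eq:A} give
\[
A_n^\pm(s_0)=\pm\frac{i}{2k_n}e^{\pm ik_ns_0}\int e^{\pm ik_ns}f_n(s)\,ds
+O_n(\rho_0^{-1/2}).
\]
By a diagonal argument, choose a sequence $s_0\to\infty$, independent of $f$,
along which $e^{ik_ns_0}\to z_n$ for all $n$. Then $|z_n|=1$, and $A(s_0)$
converges weakly in $\mathcal B$. If $Y\in\mathcal B$ is orthogonal to the
range, it is orthogonal to this weak limit. That is,
\[
\int f\,\Xi\,ds\,d\gamma=0,\qquad
\Xi=\sum_{n,\pm}\pm k_n\overline{Y_n^\pm}\,z_n^{\pm1}e^{\pm ik_ns}\phi_n
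\in C(\mathbb R;L^2(\TT)).
\]
As $f$ is arbitrary, $\Xi=0$, and therefore $Y=0$.
\end{proof}

Part (a) is DeWitt's criterion. In this flat representation it coincides with
the conformally invariant criterion of \cite{KKP}. The power $\rho^{-1/2}$ is
exact for every nonzero solution. Indeed, $\TT$ has finite area, so uniform
decay of $\rho^{1/2}\Psi$ would force $A=0$, and then $\Psi=0$ by (c).

The same estimates show that the anisotropies grow. If $\Omega(\Psi,\Psi)\ne0$,
then $|\Omega|\le2\|u\|_\HH\|u_s\|_\HH$ and \eqref{eq:hyp} bound $\|u\|_\HH$
from below for large $s$. For $\epsilon\le1/2$ the set $\{r\le\epsilon T\}$ is a
disc in $\HH$ of area $O(\epsilon^2)$. H\"older's inequality and the local
embedding $H^1\subset L^4$ then give
\begin{equation}\label{eq:aniso}
\|u\|_{\{r\le\epsilon T\}}^2\le C\epsilon\,\|u\|_\HH^2,
\end{equation}
uniformly for large $s$. So most of the packet lies where $|\beta|$ is
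comparable to $|\alpha|$.

\section{Conclusions}

The positive minimum of the volume, seen in \cite{HS} along particular effective
trajectories, holds for every state of the exact quantum theory in dust time.
For states with finite $\langle\hat H^2\rangle$ it is expressed by the
uncertainty relation \eqref{eq:minimal}, which does not depend on the boundary
condition at the singularity.

For the Wheeler--DeWitt equation, wave packets vanish at the singularity and the
quantum billiard is their exact limit. By Theorem \ref{thm:billiard}(c) and (d),
$\sum_{n,\pm}2k_n|A_n^\pm|^2$ defines a norm on $\mathcal S$ whose completion
splits into positive and negative frequency parts. This splitting exists in
vacuum, whereas the asymptotic construction of \cite{HW} relied on a scalar
field.

These results also show in what sense the singularity is removed. In the
conformal ordering the mean inverse volume can be infinite. The Klein--Gordon
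charge of a Wheeler--DeWitt packet reaches the singularity in full, although
its amplitude decays. By \eqref{eq:aniso}, the confinement of $\beta_\pm$
proposed in \cite{HS} for a truncated square-root Hamiltonian does not occur for
Wheeler--DeWitt packets of nonzero charge.

We have not treated orderings with $m\le-9/4$, and we make no claim about
solutions of truncated moment equations. Theorem \ref{thm:billiard} is
restricted to the conformal ordering and compactly supported data, and its
uniform rate $\tau^{-1/4}\sqrt{\ln\tau}$ is not claimed to be optimal.

\end{document}
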